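\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{PN}{Theorem of Pflug and Nguy\^en}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}

\title{Gonchar's theorem on the closed wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32D15, 32D10, 32A40}
\keywords{Boundary cross, holomorphic extension, Carleman formula.}

\begin{document}

\begin{abstract}
Pflug and Nguy\^en extended separately holomorphic functions from a boundary cross to the wedge $\omega(z,A,D)+\omega(w,B,G)<1$. Under the same hypotheses we find the maximal wedge and prove a three-constant estimate on it. We then treat the endpoint $\omega(z,A,D)+\omega(w,B,G)=1$. A function continuous on the closed cross extends continuously to the closed wedge if the open sets are relatively compact in Stein manifolds and have continuous boundary. For Dini continuous functions this holds for arbitrary relatively compact open sets in arbitrary manifolds.
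\end{abstract}
\maketitle

\section{Introduction}

Gonchar \cite{go1,go2} showed that a continuous, separately holomorphic function on the cross formed by two Jordan domains and two open boundary sets extends to a wedge described by harmonic measure. The version for manifolds is the main result of \cite{pn3} (see Section 2 for the notation).

\begin{PN}
Assume {\rm (H)}, and let $f:W\to\C$ satisfy:
\begin{itemize}
\item[(i)] $f$ is separately continuous and separately holomorphic;
\item[(ii)] $f$ is locally bounded;
\item[(iii)] $f|_{A\times B}$ is continuous.
\end{itemize}
Then there is a unique $\hat f\in\cC(\widehat W)\cap\cO(\widehat W^{\rm o})$ equal to $f$ on $W$. If $f$ is bounded, then $|\hat f|\le|f|_{A\times B}^{1-\omega}|f|_W^{\omega}$, where $\omega=\omega(z,A,D)+\omega(w,B,G)$.
\end{PN}

Conditions (i)--(iii) go back to Dru\.zkowski \cite{dr}. Measurable boundary sets in dimension one are treated in \cite{pn2}. Nguy\^en \cite{nv} allows general sets $A,B$, general approach regions, and targets with the Hartogs extension property. In \cite{pn4} the wedge is shown to be optimal under additional conditions on $D$ and $G$. See also \cite{jp}. These results give an extension where a sum of two plurisubharmonic measures is \emph{less than} $1$, with boundary values on the cross. To our knowledge, the behavior of the extension where the sum equals $1$ has not been determined.

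Our purpose is to improve the conclusion of the theorem. We replace $\widehat W$ by the maximal wedge, which can be strictly larger, and we sharpen the estimate. The principal result is continuity up to the entire boundary of the wedge. It applies already in Gonchar's original setting: if $f$ is uniformly continuous on $W$, then $\hat f$ is uniformly continuous on $\widehat W$.

As in Gonchar's work, the extension is given by a Carleman type formula. We obtain the formula by duality. Interpolation scales were brought into the subject by Zahariuta \cite{za}. The use of Laurent series on an annulus and of Riesz projections follows the study of compact operators by Cwikel and Kalton \cite{ck}. We also use Dudley's chaining \cite{du}, Richberg's gluing by maxima \cite{ri}, and Kiselman's minimum principle \cite{ki}.

\section{Statement of the main result and outline of the proof}

\subsection{Topological hypersurfaces and crosses}
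Manifolds are countable at infinity and carry Riemannian metrics. We write $|g|_M=\sup_M|g|$. A \emph{topological hypersurface} is a set which near each of its points is, in suitable holomorphic coordinates, the graph $\operatorname{Im}z_n=h(z_1,\dots,z_{n-1},\operatorname{Re}z_n)$ of a continuous function. The setting of \cite{pn3} is the following.

\begin{itemize}
\item[(H)] $D\subset X$ and $G\subset Y$ are open subsets of complex manifolds. The sets $A\subset\partial D$ and $B\subset\partial G$ are nonempty, relatively open, and topological hypersurfaces. Each component of $D$ (resp. $G$) has a boundary point in $A$ (resp. $B$).
\end{itemize}
The last condition is a normalization, since other components contribute nothing to $\widehat W$. The \emph{cross} is
\[
W=((D\cup A)\times B)\cup(A\times(G\cup B)).
\]
Condition (i) means that $f(\cdot,b)\in\cC(D\cup A)\cap\cO(D)$ for $b\in B$ and $f(a,\cdot)\in\cC(G\cup B)\cap\cO(G)$ for $a\in A$.

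\subsection{Plurisubharmonic measure and its holomorphic analogue}
For any $A\subset\overline D$, let $\omega(\cdot,A,D)$ be the upper semicontinuous regularization of the supremum of all plurisubharmonic $u\le1$ on $D$ with $\limsup u\le0$ at each point of $A$. If $A$ is open in $\partial D$ and is a topological hypersurface, then by \cite[Proposition 3.7]{pn3}
\begin{equation}\label{reg}
\lim_{z\to a}\omega(z,A,D)=0,\qquad a\in A,
\end{equation}
and we put $\omega(\cdot,A,D)=0$ on $A$. Under (H), the maximum principle gives $\omega(\cdot,A,D)<1$ on $D$.

Exhaust $X\setminus(\partial D\setminus A)$ by open sets $U_j\Subset U_{j+1}$ that meet $A$. Put $K_j=\overline U_j\cap\overline D$ and $A_j=A\cap K_j$. For $z\in K_j$ let
\[
\sigma_j(z)=\sup t^{-1}\log|g(z)|,
\]
the supremum being taken over $t>0$ and $g\in\cC(D\cup A)\cap\cO(D)$ with $|g|_{A_j}\le1$ and $|g|_{K_j}\le e^t$. The upper semicontinuous regularizations $\sigma_j^*$ on $U_j\cap\overline D$ decrease to a function $\sigma(\cdot,A,D):D\cup A\to[0,1]$. It is plurisubharmonic on $D$ and independent of the exhaustion.

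Since $\sigma_j^*\le\omega(\cdot,A\cap U_j,D\cap U_j)$ on $D\cap U_j$, \eqref{reg} shows that $\sigma(\cdot,A,D)$ vanishes on $A$ and tends to $0$ there. Hence
\[
\sigma(\cdot,A,D)\le\omega(\cdot,A,D).
\]
Define the wedges
\begin{align*}
\widehat W&=\{(z,w)\in(D\cup A)\times(G\cup B):\ \omega(z,A,D)+\omega(w,B,G)<1\},\\
\Omega&=\{(z,w)\in(D\cup A)\times(G\cup B):\ \sigma(z,A,D)+\sigma(w,B,G)<1\}.
\end{align*}
Let $\widehat W^{\rm o}$ and $\Omega^{\rm o}$ be their intersections with $D\times G$. Then $W\subset\widehat W\subset\Omega$, and $\widehat W^{\rm o}$ is dense in $\widehat W$.

The second inclusion can be strict. In $\C^2$ take
\begin{gather*}
D=G=\{|z|<3\}\setminus\{1\le|z|\le2,\ \operatorname{Re}z_1\le\tfrac9{10}|z|\},\\
A=B=\{|z|=3\}.
\end{gather*}
Hartogs' extension theorem gives $\sigma(\cdot,A,D)=0$. The function equal to $\frac25\max(0,\frac32-\operatorname{Re}z_1)$ for $|z|<2$, and to $0$ for $|z|\ge2$, is plurisubharmonic on $D$ and at most $1$. So $\omega(0,A,D)\ge\frac35$, and $(0,0)\in\Omega\setminus\widehat W$.

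\subsection{The main result and an outline of its proof}

\begin{MT}
Assume {\rm (H)}, and let $f$ satisfy {\rm (i)--(iii)}.

{\rm 1)} The function $f$ has an extension $\hat f\in\cC(\Omega)\cap\cO(\Omega^{\rm o})$, and $f\mapsto\hat f$ is an algebra homomorphism. If $f$ is bounded, then, with $\alpha=\sigma(z,A,D)$ and $\beta=\sigma(w,B,G)$,
\begin{equation}\label{three}
|\hat f(z,w)|\le|f|_{A\times B}^{1-\alpha-\beta}\,|f|_{D\times B}^{\alpha}\,|f|_{A\times G}^{\beta},\qquad(z,w)\in\Omega.
\end{equation}
The wedge is maximal: if $U\subset D\times G$ is a domain and all the functions $\hat f$ continue holomorphically to $U$ from a fixed nonempty open subset of $U\cap\Omega^{\rm o}$, then $U\subset\Omega^{\rm o}$.

{\rm 2)} Suppose that $D\Subset X$, $G\Subset Y$, and that $f$ is uniformly continuous on $W$. Then $\hat f$ extends to a separately continuous function on $\overline\Omega$. This function is continuous on $\overline\Omega$ if
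\begin{itemize}
\item[(a)] the modulus of continuity $\mu$ of $f$ satisfies $\int_0^1\mu(t)\,dt/t<\infty$.
\end{itemize}
It is continuous on the closure of $\widehat W$, whatever $\mu$ may be, if
\begin{itemize}
\item[(b)] $\partial D$ and $\partial G$ are topological hypersurfaces, and near each of $\overline D,\overline G$ there is a smooth plurisubharmonic function that is strictly plurisubharmonic near the boundary.
\end{itemize}
\end{MT}

By uniqueness, $\hat f|_{\widehat W}$ is the extension of Pflug and Nguy\^en, and \eqref{three} implies their estimate. The functions required in (b) exist if $X$ and $Y$ are Stein. By conformal mapping, case (b) also covers arbitrary Jordan domains. Theorem \ref{end} below proves Part 2) for much more general sets $A$ and $B$.

We have not decided whether joint continuity holds when both (a) and (b) fail. The question is akin to Calder\'on's problem on the complex interpolation of compact operators, which is answered negatively in the preprint \cite{ce}. That result is not used here.

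The proof has three stages. First, each point $z$ yields Carleman functionals $F_k$, and $F_k(f(\cdot,w))$ converges geometrically inside the wedge. Second, we show that the Ces\`aro means of this sequence still converge at the endpoint, and that they converge uniformly under (a) or (b). Third, we return to open boundary sets by exhaustion.

\section{Preparatory results}

Let $\T$ be the unit circle, $\lambda$ its normalized measure, and $P_r(\eta)=(1-r^2)/|1-r\eta|^2$ the Poisson kernel.

\subsection{Representing measures}
Let $K$ be a compact metric space, $A\subset K$ a nonempty closed set, and $\cA\subset\cC(K)$ a closed subalgebra containing the constants. Put
\[
\sigma(z)=\sup\{t^{-1}\log|g(z)|:\ t>0,\ g\in\cA,\ |g|_A\le1,\ |g|_K\le e^t\}.
\]
This function is lower semicontinuous, has values in $[0,1]$, and vanishes on $A$. By scaling,
\begin{equation}\label{two}
|g(z)|\le|g|_A^{1-\theta}|g|_K^\theta,\qquad g\in\cA,\quad\sigma(z)\le\theta\le1.
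\end{equation}

\begin{lem}\label{meas}
If $\sigma(z)\le\theta\le1$, there is a probability measure $\pi$ on $\Gamma=(\T\times A)\cup(e\T\times K)$ such that
\begin{equation}\label{rep}
\int\eta^kg(x)\,d\pi(\eta,x)=e^{k\theta}g(z),\qquad k\in\mathbb Z,\ g\in\cA.
\end{equation}
For any such $\pi$, let $\pi_0,\pi_1$ be its restrictions to $\T\times A$ and $e\T\times K$. Let $\nu_0,\nu_1$ be their images on $\T$ under $(\eta,x)\mapsto\eta/|\eta|$. If $0<\theta<1$, then
\[
\nu_0\le P_r\lambda,\qquad\nu_1\le P_s\lambda,\qquad\text{where } r=e^{-\theta},\ s=e^{\theta-1}.
\]
If $\theta=0$, then $\pi$ is carried by $\{1\}\times A$.
\end{lem}

\begin{proof}
Let $R=\sum_{|k|\le d}g_k(x)\eta^k$, with $g_k\in\cA$ and $|R|_\Gamma\le1$. Cauchy's estimates give $|g_k|_A\le1$ and $|g_k|_K\le e^{-k}$. So $|R(e^\theta,z)|\le2d+1$ by \eqref{two}. Applying this to $R^n$ and taking $n$-th roots gives $|R(e^\theta,z)|\le1$. The Hahn--Banach theorem now provides $\pi$. It is a probability measure because its norm and its integral are both $1$.

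A trigonometric polynomial $u\ge0$ on $\T$ extends to $|\eta|\ge1$ as the real part of a polynomial in $1/\eta$, and the extension is nonnegative. Hence $\int u\,d\nu_0\le\int u\,d\pi=u(e^\theta)=\int uP_r\,d\lambda$. Polynomials in $\eta$ on $|\eta|\le e$ give the bound for $\nu_1$ in the same way. If $\theta=0$, then $\int\eta^{-1}d\pi=1$ forces $\eta=1$ almost everywhere.
\end{proof}

Let $\cP$ be the set of all triples $p=(\theta,z,\pi)$ as in the lemma. It is compact when measures carry the weak$^*$ topology.

\subsection{Carleman functionals and their means}
Fix $p\in\cP$ with $\theta<1$, and put $r=e^{-\theta}$. For $v\in\cC(A)$ and $k\in\mathbb Z$ define
\[
F_k(v)=\int(e^\theta/\eta)^kv(a)\,d\pi_0,\qquad c_k(v)=\int\eta^{-k}(1-r\eta)v(a)\,d\pi_0.
\]
Then $F_k-F_{k-1}=e^{k\theta}c_k$. If $\theta=0$, all $c_k$ vanish.

\begin{lem}\label{carl}
Let $v\in\cC(A)$ and $g\in\cA$.

{\rm 1)} $|F_k(v)|\le e^{k\theta}|v|_A$ and $|F_k(g)-g(z)|\le e^{-k(1-\theta)}|g|_K$.

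{\rm 2)} The $c_k(v)$ are the Fourier coefficients of a function bounded by $2|v|_A$. The $e^kc_k(g)$ are those of a function bounded by $2e|g|_K$.

{\rm 3)} $|\sum_{k=1}^nr^kc_{\pm k}(v)|\le2|v|_A$ for all $n$ and either sign.
\end{lem}

\begin{proof}
By \eqref{rep},
\begin{equation}\label{outer}
F_k(g)=g(z)-\int(e^\theta/\eta)^kg\,d\pi_1,\qquad c_k(g)=-\int\eta^{-k}(1-r\eta)g\,d\pi_1.
\end{equation}
This gives 1). For 2) we may assume $\theta>0$. Use Lemma \ref{meas} and the bounds $|1-r\eta|P_r(\eta)\le2$ and $|1-re\eta|P_s(\eta)\le2/s$ on $\T$. For 3), sum the geometric progression under the integral, noting that $|1-r\eta|=|1-r\bar\eta|$.
\end{proof}

Put $C_N=(F_0+\dots+F_{N-1})/N$. For $M\ge N\ge1$ let
\[
q_k=(1-|k|/M)_+-(1-|k|/N)_+,\qquad Q_v(\xi)=\sum_kq_kc_k(v)\xi^k.
\]
Write $Q_v=Q_v^++Q_v^-$ for the parts with $k>0$ and $k<0$. Then $0\le q_k\le|k|/N$, and
\begin{equation}\label{cauchy}
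C_M(v)-C_N(v)=Q_v^+(e^\theta).
\end{equation}

\begin{lem}\label{fej}
There is an absolute constant $C$ such that, for $v\in\cC(A)$ and $g\in\cA$:

{\rm 1)} each of $|Q_v|_\T$, $|Q_v^+(r)|$, $|Q_v^-(e^\theta)|$ is at most $4|v|_A$;

{\rm 2)} $|Q_v^-|_{e\T}\le C|v|_A/N$ and $|Q_g^+|_\T\le C|g|_K/N$;

{\rm 3)} $|Q_g|_{e\T}+|Q_g^+|_{e\T}\le C|g|_K$;

{\rm 4)} if $\theta>0$ and $d\ge2$, then $\Vert Q_v^+\Vert_{L^d(P_r\lambda)}\le Cd|v|_A$.
\end{lem}

\begin{proof}
The polynomial $Q_v$ is a difference of two Fej\'er means. So Parts 2) and 3) of Lemma \ref{carl} give 1), as well as $|Q_g|_{e\T}\le4e|g|_K$. Part 2) follows by termwise summation, and 3) follows from these bounds.

Let $\phi$ be an automorphism of the unit disc with $\phi(0)=r$. It carries $\lambda$ to $P_r\lambda$. The part of $Q_v\circ\phi|_\T$ with positive frequencies is $Q_v^+\circ\phi-Q_v^+(r)$. By M.~Riesz's theorem, the projection onto positive frequencies has norm $O(d)$ on $L^d(\lambda)$ for $d\ge2$. Together with 1), this proves 4).
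\end{proof}

\subsection{A three circles lemma on a cross}

\begin{lem}\label{circ}
Let $G$ be an open set in a complex manifold and $B\subset\overline G$. Let $u$ be continuous on $\{1\le|\xi|\le e\}\times G$ and plurisubharmonic in the interior. Suppose that $u\le\alpha$ on $\T\times G$ and that $\limsup_{w\to b}\max_{|\xi|=e}u(\xi,w)\le\beta$ for $b\in B$. If $0<\theta<1$ and $\theta+\omega(w,B,G)\le1$, then
\[
u(e^\theta,w)\le(1-\theta)\alpha+\theta\beta.
\]
\end{lem}

\begin{proof}
Put $m(x,y)=\max_{|\xi|=e^x}u(\xi,y)$. The function $m(\operatorname{Re}\zeta,y)$ is continuous and plurisubharmonic in $(\zeta,y)$, hence convex in $\operatorname{Re}\zeta$. By Kiselman's minimum principle \cite{ki}, applied on coordinate balls of $G$, the function
\[
m_t(y)=\min_{0\le x\le1}(m(x,y)-tx)
\]
is plurisubharmonic for each real $t$. It is at most $\alpha$, and its upper limit on $B$ is at most $\beta-t$.

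Let $t$ be a subgradient of $m(\cdot,w)$ at $\theta$, so that $m(\theta,w)=m_t(w)+t\theta$. If $t\le\beta-\alpha$, the bound $m_t\le\alpha$ suffices. Otherwise, the definition of $\omega$ gives $m_t(w)\le\beta-t+(\alpha-\beta+t)(1-\theta)$, which also gives the claim.
\end{proof}

\section{Part 1 of the proof: compact crosses}

Let $(K,A,\cA,\sigma)$ and $(L,B,\cB,\tau)$ be two systems as in Subsection 3.1. Objects attached to the second carry a prime. In this section and the next,
\[
W=(K\times B)\cup(A\times L),
\]
and $\cF(W)$ is the algebra of all $f\in\cC(W)$ with $f(\cdot,b)\in\cA$ for $b\in B$ and $f(a,\cdot)\in\cB$ for $a\in A$. Let
\[
\Lambda=\{(z,w)\in K\times L:\ \sigma(z)+\tau(w)\le1\},
\]
and let $\Lambda^-$ be the subset where the inequality is strict. For $y\in L$ put $v_y=f(\cdot,y)|_A$. The integral of $v_y$ against any measure on $A$ belongs to $\cB$ as a function of $y$. In particular, this applies to $F_k(v_y)$ and $c_k(v_y)$.

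\begin{thm}\label{open}
There is an algebra homomorphism $f\mapsto\hat f$ from $\cF(W)$ to the functions on $\Lambda^-$ with the following properties.

{\rm 1)} $\hat f=f$ on $W\cap\Lambda^-$. If $f=g\otimes h$ with $g\in\cA$ and $h\in\cB$, then $\hat f=g\otimes h$.

{\rm 2)} For $\delta>0$, $\hat f$ is continuous on $\{\sigma+\tau\le1-\delta\}$. On each slice of this set it is a uniform limit of elements of $\cA$ or of $\cB$, respectively.

{\rm 3)} $|\hat f(z,w)|\le|f|_{A\times B}^{1-\sigma(z)-\tau(w)}|f|_{K\times B}^{\sigma(z)}|f|_{A\times L}^{\tau(w)}$.
\end{thm}

We first compare the two ways of applying the Carleman functionals.

\begin{lem}\label{sym}
If $0<\theta<1$, $(\theta,z,\pi)\in\cP$ and $(1-\theta,w,\pi')\in\cP'$, then $F_k(v_w)-F'_k(f(z,\cdot))\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
By \eqref{rep}, $F_k(v_w)=\int(e^{1-\theta}/\eta')^kF_k(v_y)\,d\pi'(\eta',y)$. Insert \eqref{outer} in the integral against $\pi'_0$. This gives
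\[
F_k(v_w)-F'_k(f(z,\cdot))=\iint\Big(\frac e{\eta\eta'}\Big)^kf(x,y)\,d(\pi_0\otimes\pi_1'-\pi_1\otimes\pi_0').
\]
Here $\eta\eta'/e\in\T$. By Lemma \ref{meas}, the right side is a Fourier coefficient of an absolutely continuous measure independent of $k$. It therefore tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
{\bf Step 1: Convergence.} Let $0<M_0\le\min(M_1,M_2)$, where $M_0,M_1,M_2$ are bounds for $|f|$ on $A\times B$, $K\times B$, $A\times L$. Let $(\theta,z,\pi)\in\cP$ and $\theta'=\tau(w)$, and suppose that $\gamma=1-\theta-\theta'>0$. Lemma \ref{carl} and \eqref{two} for $\cB$ give
\begin{equation}\label{geo}
\begin{split}
|F_k(v_w)|&\le M_0^{1-\theta'}M_2^{\theta'}e^{k\theta},\\
|F_k(v_w)-F_{k-1}(v_w)|&\le2e\,M_1^{1-\theta'}M_2^{\theta'}e^{-k\gamma}.
\end{split}
\end{equation}
So we may put $\hat f(z,w)=\lim_kF_k(v_w)$.

{\bf Step 2: Recognition of the limit.} Let $\theta\le\vartheta<1-\tau(w)$. Suppose that $h_k\in\cB$ satisfy
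\begin{equation}\label{rec}
|h_k|_L=O(k^2e^{k\vartheta}),\qquad|h_k-f(z,\cdot)|_B=O(k^2e^{-k(1-\vartheta)}).
\end{equation}
The functions $y\mapsto F_k(v_y)$ also satisfy \eqref{rec}. Applying \eqref{two} to the difference gives $h_k(w)\to\hat f(z,w)$.

It follows that $\hat f(z,w)$ does not depend on $(\theta,\pi)$, and that products $g\otimes h$ extend as themselves. Lemma \ref{carl} gives $\hat f=f$ on $(K\times B)\cap\Lambda^-$. For $z\in A$, take $\theta=0$ and the point mass at $(1,z)$. This proves 1).

To prove multiplicativity, put $\varphi_0(y)=F_0(v_y)$ and $\varphi_k(y)=e^{k\theta}c_k(v_y)$ for $k\ge1$. Define $\psi_k$ likewise for a second function $f_1$. These terms are $O(e^{k\theta})$ on $L$ and $O(e^{-k(1-\theta)})$ on $B$. Hence $h_k=\sum_{i+j\le k}\varphi_i\psi_j$ satisfies \eqref{rec} for $ff_1$, with $\vartheta=\theta$. By absolute convergence, $h_k(w)\to\hat f(z,w)\hat f_1(z,w)$.

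{\bf Step 3: Continuity.} The pairs $(p,w)\in\cP\times L$ with $\theta+\tau(w)\le1-\delta$ form a compact set. On it $F_k(v_w)$ is continuous and converges uniformly. The projection of this set onto $\{\sigma+\tau\le1-\delta\}$ is a quotient map, so $\hat f$ is continuous there. The statement about slices is clear in $w$. It holds in $z$ too, since by Lemma \ref{sym} the construction with the factors exchanged gives the same function.

{\bf Step 4: The estimate.} Take $\theta=\sigma(z)$, and choose the integer $k\ge0$ with $e^k\le M_1/M_0<e^{k+1}$. Use the first line of \eqref{geo} at this index and the second at all later indices. We get
\[
|\hat f(z,w)|\le C_\gamma M_0^\gamma M_1^\theta M_2^{\theta'},
\]
with $C_\gamma$ depending only on $\gamma$. Applying this to $f^n$ and taking $n$-th roots removes $C_\gamma$.
\end{proof}

\section{Part 2 of the proof: the endpoint}

\begin{thm}\label{end}
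Let $D\Subset X$ and $G\Subset Y$ be open sets. Put $K=\overline D$, $L=\overline G$, $\cA=\cC(K)\cap\cO(D)$ and $\cB=\cC(L)\cap\cO(G)$. Let $A\subset K$ and $B\subset L$ be any compact sets with $\omega(\cdot,A,D)<1$ on $D$ and $\omega(\cdot,B,G)<1$ on $G$.

For $f\in\cF(W)$, the function $\hat f$ extends to a separately continuous function on $\Lambda$ equal to $f$ on $W$. Under {\rm (a)} it is continuous on $\Lambda$. Under {\rm (b)} it is continuous on the closure of
\[
\{(z,w)\in D\times G:\ \omega(z,A,D)+\omega(w,B,G)<1\}.
\]
\end{thm}

\begin{proof}
We may assume $|f|_W\le1$. Write $Q(\xi,y)=Q_{v_y}(\xi)$, and similarly for $Q^\pm$. Limits as $N\to\infty$ are uniform in $M\ge N$. We start with two observations.

First, $\sigma\le\omega(\cdot,A,D)$ on $D$ and $\tau\le\omega(\cdot,B,G)<1$ on $G$. So an element of $\cB$ that vanishes on $B$ vanishes identically. If a measure on $A$ annihilates $\cA$, its integral against $v_y$ is such an element. By the Hahn--Banach theorem,
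\begin{equation}\label{clos}
\{v_y:y\in L\}\ \text{is a compact subset of the closure of }\cA|_A\text{ in }\cC(A).
\end{equation}

Second, let $0<\theta<1$ and $\tau(w)\le1-\theta$. Let $R(\xi,y)$ be a Laurent polynomial in $\xi$ with coefficients in $\cB$. Choose $(1-\theta,w,\pi')\in\cP'$, and integrate $(e^\theta/\xi)^jR(\xi,y)$ against $\pi'$, with $\xi=e/\eta'$. By Lemma \ref{meas}, for every integer $j\ge0$,
\begin{equation}\label{key}
|R(e^\theta,w)|\le e^{j\theta}\int_\T\sup_{y\in L}|R(\xi,y)|\,P_r(\xi)\,d\lambda+e^{-j(1-\theta)}|R|_{e\T\times B}.
\end{equation}

{\bf Step 1: Convergence for a fixed $p\in\cP$ with $\theta<1$.} We claim that $C_N(v_w)$ converges uniformly on $\{\tau\le1-\theta\}$. This is trivial for $\theta=0$, so let $\theta>0$.

By Fej\'er's theorem and Lemma \ref{carl}, $Q_v\to0$ in $L^1(\lambda)$ for each $v$. Covering $\{v_y\}$ by finitely many small balls and using Lemma \ref{fej}, we obtain $\int\sup_y|Q(\xi,y)|\,d\lambda\to0$. Also $|Q|_{e\T\times B}\le C$. Let $N\to\infty$ and then $j\to\infty$ in \eqref{key}. This shows that $Q(e^\theta,w)\to0$ uniformly. Finally,
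\[
|Q^-(e^\theta,w)|\le\frac2N\sum_{k\ge1}kr^k\to0,
\]
and the claim follows from \eqref{cauchy}.

{\bf Step 2: Definition on $\Lambda$.} Consider two triples over the same $z$, with $\theta_1\le\theta_2<1$ and $\tau(w)\le1-\theta_2$. Let $F_k^1,F_k^2$ be their functionals. By Lemma \ref{carl}, the functionals $e^{-k\theta_2}(F_k^1-F_k^2)$, $k\ge0$, have norm at most $2$ on $\cC(A)$ and tend to $0$ on $\cA$. By \eqref{clos} they tend to $0$ uniformly on $\{v_y\}$. Thus $h_k(y)=(F_k^1-F_k^2)(v_y)$ satisfies
\[
|h_k|_L=o(e^{k\theta_2}),\qquad|h_k|_B\le2e^{-k(1-\theta_2)}.
\]
By \eqref{two}, $|h_k(w)|\le|h_k|_B^{\theta_2}|h_k|_L^{1-\theta_2}\to0$.

So, for $(z,w)\in\Lambda$ with $\sigma(z)<1$, the value $\hat f(z,w)=\lim C_N(v_w)$ is independent of the triple. If $\tau(w)<1$, define $\hat f(z,w)$ with the factors exchanged. At least one definition always applies. If both do, the interval $[\sigma(z),1-\tau(w)]$ meets $(0,1)$, and they agree by Lemma \ref{sym}. Point masses show that $\hat f=f$ on $W$.

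If $\sigma(z)<1$, then $\hat f(z,\cdot)$ is continuous by Step 1. If $\sigma(z)=1$, the slice is $\{\tau=0\}$, and there $\hat f(z,w)=F_0'(f(z,\cdot))$. This is a continuous function on the compact set of triples $(0,w,\pi')\in\cP'$, hence a continuous function of $w$. By symmetry, $\hat f$ is separately continuous.

{\bf Step 3: Reduction to a uniform estimate.} Let $\cQ$ be a set of pairs $(p,w)\in\cP\times L$ with $\theta\le\frac12$ and $\theta+\tau(w)\le1$. Suppose that
\begin{equation}\label{unif}
Q^+(e^\theta,w)\to0\quad\text{uniformly on }\cQ\text{ as }N\to\infty.
\end{equation}
By \eqref{cauchy}, the continuous functions $C_N(v_w)$ then converge uniformly on the compact set $\overline\cQ$. By Step 2 their limit is $\hat f(z,w)$. So $\hat f$ is continuous on the projection of $\overline\cQ$ to $K\times L$.

Under (a) we prove \eqref{unif} for the set of all such pairs. This gives continuity on $\Lambda\cap\{\sigma\le\frac12\}$. Under (b) we prove it for the pairs with $w\in G$ and $\theta+\omega(w,B,G)\le1$. This gives continuity on the closure of the part of the wedge where $\omega(z,A,D)\le\frac12$. In each case, this closed set and its counterpart with the factors exchanged cover the required set. Since $Q=0$ when $\theta=0$, we assume $0<\theta\le\frac12$.

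{\bf Step 4: Case (a).} By \eqref{key} and Lemma \ref{fej}, it suffices to show that
\[
I=\int_\T\sup_{y\in L}|Q^+(\xi,y)|\,P_r(\xi)\,d\lambda
\]
tends to $0$ uniformly in $p$. Put $\delta_l=\exp(-2^l)$. As $L$ is a compact subset of a manifold, it contains a $\delta_l$-net $S_l$ with at most $\exp(C_12^l)$ points.

For $y\in L$ choose $y_l\in S_l$ within $\delta_l$ of $y$. For $n\ge1$,
\[
v_y=v_{y_n}+\sum_{l\ge n}(v_{y_{l+1}}-v_{y_l}).
\]
As $y$ varies, the $l$-th difference ranges over at most $\exp(3C_12^l)$ functions, each of norm at most $\mu(2\delta_l)$. Bound the maximum of $|Q_v^+|$ over these functions $v$ by $(\sum_v|Q_v^+|^d)^{1/d}$, with $d=2^l$. H\"older's inequality and Part 4) of Lemma \ref{fej} give
\[
I\le\sum_{y\in S_n}\Vert Q^+_{v_y}\Vert_{L^1(P_r\lambda)}+Ce^{3C_1}\sum_{l\ge n}2^l\mu(2\delta_l).
\]
The last series converges by (a), because
\[
2^{l-1}\mu(2\delta_l)\le\int_{2\delta_l}^{2\delta_{l-1}}\mu(t)\,\frac{dt}t.
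\]
For any $g\in\cA$, Lemma \ref{fej} gives
\[
\Vert Q^+_{v_y}\Vert_{L^1(P_r\lambda)}\le2C|v_y-g|_A+C|g|_K/N.
\]
By \eqref{clos}, the finite sum over $S_n$ therefore tends to $0$ uniformly in $p$. Choosing first $n$ and then $N$ large proves \eqref{unif}.

{\bf Step 5: Case (b).} Let $\rho$ be the function given by (b) near $L$. Each point of $\partial G$ has a coordinate box in which $\partial G$ is a graph that stays away from the top and bottom faces. Each of the two sides of the graph lies in $G$ or is disjoint from $G$. Let $V$ be a smaller box around the point. Translate the upper side slightly upwards and the lower side slightly downwards. This defines a holomorphic map of $G\cap V$ into a compact subset of $G$, as close to the identity as we wish.

Cover $\partial G$ by such boxes $V_1,\dots,V_n$, contained in the region where $\rho$ is strictly plurisubharmonic. Add an open set $V_0\Subset G$ containing $L\setminus(V_1\cup\dots\cup V_n)$. Choose smooth functions $\chi_i:Y\to[-2,0]$ such that:
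\begin{itemize}
\item $\chi_i=-2$ outside a compact subset of $V_i$;
\item $\max_i\chi_i=0$ on $L$;
\item $\chi_0=0$ near $L\setminus(V_1\cup\dots\cup V_n)$.
\end{itemize}
After multiplying $\rho$ by a constant, all $\chi_i+\rho$ are plurisubharmonic on $G$. These data stay fixed.

Let $0<\varepsilon<1$. Choose holomorphic maps $T_i:G\cap V_i\to G$ as above, with $T_0$ the identity, such that
\[
|v_{T_iy}-v_y|_A\le\varepsilon,\qquad y\in G\cap V_i.
\]
Their images lie in a compact set $E\subset G$, on which $\tau\le\omega(\cdot,B,G)\le\kappa<1$. Lemma \ref{carl} and \eqref{two} give $|c_k(v_y)|\le2e\cdot e^{-k(1-\kappa)}$ for $y\in E$ and $k>0$. Hence $|Q^+|\le\varepsilon$ on $\T\times E$ once $N$ is large, uniformly in $p$. For such $N$ define the holomorphic functions
\[
R_i(\xi,y)=Q(\xi,y)-Q^-(\xi,T_iy),\qquad\xi\ne0,\ y\in G\cap V_i.
\]
They have the following four properties.
\begin{enumerate}
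\item $|R_i|\le5\varepsilon$ for $\xi\in\T$. Indeed, $R_i=Q(\xi,y)-Q(\xi,T_iy)+Q^+(\xi,T_iy)$, and Part 1) of Lemma \ref{fej} applies.
\item $|R_i-R_j|\le10\varepsilon$ for $|\xi|\ge1$ and $y\in G\cap V_i\cap V_j$. This follows from (1), since $R_i-R_j$ is a polynomial in $1/\xi$.
\item The upper limit of $\max_{|\xi|=e}|R_i(\xi,y)|$ as $y\to b\in B$ is at most $2C$. This follows from Lemma \ref{fej} and the continuity of $Q$.
\item $|R_i(e^\theta,y)-Q^+(e^\theta,y)|=|Q^-(e^\theta,y)-Q^-(e^\theta,T_iy)|\le4\varepsilon$.
\end{enumerate}
On $\{1\le|\xi|\le e\}\times G$ put
\[
u(\xi,y)=\max_{i:\ y\in V_i}\big\{\log(|R_i(\xi,y)|+10\varepsilon)+\chi_i(y)\big\}+\rho(y).
\]
By (2), the logarithms differ by at most $\log2<1$. So an index with $\chi_i(y)<-1$ does not contribute to the maximum near $y$. Every other index has $y\in V_i$. Thus $u$ is locally a maximum of finitely many continuous plurisubharmonic functions.

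By (1) and (3), Lemma \ref{circ} applies with
\[
\alpha=\log(15\varepsilon)+\sup_L\rho,\qquad\beta=\log(2C+10)+\sup_L\rho.
\]
If $\theta+\omega(w,B,G)\le1$, choose $i$ with $\chi_i(w)=0$. The lemma and (4) yield
\[
|Q^+(e^\theta,w)|\le4\varepsilon+e^{\sup_L\rho-\inf_L\rho}(15\varepsilon)^{1-\theta}(2C+10)^\theta\le C_2\varepsilon^{1/2}.
\]
The constant $C_2$ is independent of $\varepsilon$, $p$, $w$, $M$ and $N$. This proves \eqref{unif}, and the theorem.
\end{proof}

\section{Proof of the Main Theorem}

We return to the notation of Section 2. By the theorem of Pflug and Nguy\^en, conditions (i)--(iii) say exactly that $f$ is continuous on $W$ and separately holomorphic.

{\bf Step 1: Extension to $\Omega$.} Let $K_j,A_j,\sigma_j$ be as in Subsection 2.2, and let $L_j,B_j,\tau_j$ be their counterparts for $G$. On $K_j$ take the uniform closure of the restrictions of $\cC(D\cup A)\cap\cO(D)$, and do likewise on $L_j$. The extremal functions of these algebras are $\sigma_j$ and $\tau_j$.

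Theorem \ref{open}, applied to $W_j=(K_j\times B_j)\cup(A_j\times L_j)$, gives a function $\hat f_j$ on $\{\sigma_j+\tau_j<1\}$. A Carleman sequence for a larger cross, taken with $\theta=\sigma_j(z)$, satisfies \eqref{rec} for $W_j$. So the functions $\hat f_j$ are compatible.

Each point of $\Omega$ has a relative neighborhood on which $\sigma_j+\tau_j\le1-\delta$, for some $j$ and $\delta>0$. Hence the $\hat f_j$ define a continuous function $\hat f$ on $\Omega$ that equals $f$ on $W$. It is separately holomorphic on $\Omega^{\rm o}$ by Part 2) of Theorem \ref{open}, and therefore holomorphic. The map $f\mapsto\hat f$ is a homomorphism.

The right side of \eqref{three} is nondecreasing in $\alpha$ and $\beta$, since $|f|_{A\times B}$ is the least of the three norms. So Part 3) of Theorem \ref{open} gives \eqref{three} with the exponents $\sigma_j^*(z)$ and $\tau_j^*(w)$ for large $j$. Now let $j\to\infty$.

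{\bf Step 2: Maximality.} The functions satisfying (i)--(iii) form a Fr\'echet space with seminorms $|f|_{W_j}$. Let $U$ be as in the statement, and let $\tilde f\in\cO(U)$ be the continuation of $\hat f$. By Theorem \ref{open}, $f\mapsto\hat f(z,w)$ is continuous for each $(z,w)\in\Omega$. Hence $f\mapsto\tilde f$ has closed graph. So for each open $U'\Subset U$ and all large $j$ there is a constant $C'$ with
\[
|\tilde f|_{U'}\le C'|f|_{W_j}\quad\text{for all }f.
\]
Let $(g,t)$ and $(h,s)$ be competitors in the definitions of $\sigma_j$ and $\tau_j$. For $n\ge1$ take $f=g^{\lfloor n/t\rfloor}\otimes h^{\lfloor n/s\rfloor}$. Then $|f|_{W_j}\le e^n$, and $\tilde f$ is given by the same product. Taking logarithms, dividing by $n$, and letting $n\to\infty$ gives
\[
t^{-1}\log|g(z)|+s^{-1}\log|h(w)|\le1,\qquad(z,w)\in U'.
\]
Thus $\sigma_j^*+\tau_j^*\le1$ on $U'$. Consequently, the plurisubharmonic function $\sigma(z,A,D)+\sigma(w,B,G)$ is at most $1$ on $U$. It is less than $1$ somewhere, and hence everywhere by the maximum principle. So $U\subset\Omega^{\rm o}$.

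{\bf Step 3: The closed wedge.} Under the hypotheses of Part 2), $f$ extends continuously to $(\overline D\times\overline B)\cup(\overline A\times\overline G)$. The extension is separately holomorphic, because the new slices are uniform limits of old ones. We have $\omega(\cdot,\overline A,D)\le\omega(\cdot,A,D)<1$, and likewise for $G$. So Theorem \ref{end} applies to this compact cross.

Its extremal functions satisfy $\sigma\le\sigma_j$ and $\tau\le\tau_j$. Hence $\Omega\subset\Lambda^-$ and $\overline\Omega\subset\Lambda$. As in Step 1, \eqref{rec} shows that the function given by Theorem \ref{end} agrees with $\hat f$ on $\Omega$. This gives separate continuity on $\overline\Omega$, and continuity on $\overline\Omega$ under (a). Under (b), Theorem \ref{end} gives continuity on a closed set containing $\widehat W^{\rm o}$, hence on the closure of $\widehat W$. This completes the proof.\hfill$\square$

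\end{document}
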